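\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{titlesec}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}

\titleformat{\section}[hang]{\scshape\large\bfseries\filcenter}{\S\thesection}{4pt}{}

\newcommand{\F}{\mathbb{F}_p}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\II}{\mathbf{I}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\arank}{\operatorname{arank}}

\begin{document}

\begin{center}\Large{\bfseries\scshape An asymmetric Freiman theorem and a Bogolyubov argument for sparse sets}\end{center}
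\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $A$ and $B$ be subsets of $\F^n$ with $|A+B|\le K|B|$. We prove that $A$ is covered by $K^{O(\log(2+\log|B|/\log K))}$ cosets of a subspace of size at most $|B|^{1+\varepsilon}$. Nothing is assumed about the size of $A$, and the bound is optimal up to the implicit constant. The same method gives a Bogolyubov theorem for arbitrarily sparse sets: for some $k$, the set $kA-kA$ contains a subspace of size at least $|A|^{\Omega(k/\log^3 2n)}$. We deduce a Hall-type criterion for the equidistribution of multilinear maps in any number of variables, and a regularity lemma for transverse sets with nearly linear bounds.
\end{abstract}

\section{Introduction}

Throughout, $p$ is a fixed prime, $G$ and $H$ are finite-dimensional vector spaces over $\F$, and logarithms have base $p$. Implicit constants may depend on $p$. We write $kA$ for the sum of $k$ copies of a set $A$. Sets with small sumset are described by the following theorem of Gowers, Green, Manners and Tao.

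\begin{theorem}[Polynomial Freiman--Ruzsa theorem~\cite{Marton1,Marton2}]\label{pfr}
If $A\subseteq G$ is non-empty and $|A+A|\le K|A|$, then $A$ is covered by $(2K)^{O(1)}$ cosets of a subspace of size at most $|A|$.
\end{theorem}

Its companion is the Bogolyubov argument~\cite{Bog}, which finds a large subspace in an iterated sumset of a dense set; see~\cite{Sanders,HKL} for bounds and~\cite{BL,GM} for the bilinear version. Both results concern sets that fill a substantial part of a subspace. They say nothing about a set of size $|G|^\alpha$, with $\alpha$ small, whose sumsets keep growing for a long time.

Such sets arise in the study of bilinear structure. A set $A\subseteq G\times H$ is called \emph{transverse} if each of its rows and columns is a subspace. Mili\'cevi\'c~\cite{Mil} showed that a transverse set of density $p^{-d}$ contains a bilinear variety of codimension $O(d^3)$. His proof uses a regularity lemma that costs $O(d^2\log(2/\varepsilon))$ dimensions for error $\varepsilon$. The square is already visible when $A$ is the zero set of $d$ bilinear forms. Irregularity is then caused by combinations of these forms that have low rank, and the standard procedure removes them one at a time, at a cost of up to $O(d)$ dimensions each. To remove many at once, one needs a large \emph{subspace} of forms of low rank. Since rank is subadditive, this is a problem of Bogolyubov type, but for a very sparse set.

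The classical approach to sparse sets is to pigeonhole over dyadic scales, as in the asymmetric Balog--Szemer\'edi--Gowers theorem~\cite[Section 2.6]{TV}. If $|A+B|\le K|B|$, then Pl\"unnecke's inequality shows that one of the sets $A,2A,4A,\dots,2^{J-1}A$ has doubling at most $(K^{2^J}|B|)^{1/J}$, and Theorem~\ref{pfr} may be applied to it. Even for bounded $K$, the number of cosets obtained is $|B|^{O(1/\log\log|B|)}$. The closest work to ours is that of Cohen and Zakharov~\cite{CZ}. They used entropy to show that, for fixed $\eta>0$, a set $A\subseteq\mathbb{F}_2^n$ with $|A+A|\le|A|^{2-\eta}$ has polynomially large intersection with a coset of a subspace of dimension $O_\eta(\log|A|)$. Growth of entropy for sets that avoid subspaces was also derived from Theorem~\ref{pfr} in~\cite{Extractors}.

Our main result determines the right bound in the asymmetric problem.

\begin{theorem}\label{main}
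Let $\varepsilon\in(0,1)$ and $K>1$, and let $A,B\subseteq G$ be non-empty sets with $|A+B|\le K|B|$. Then there is a subspace $V\le G$ of size at most $|B|^{1+\varepsilon}$ such that the number of cosets of $V$ that meet $A$ is at most
\[\Big(2+\frac{\log|B|}{\log K}\Big)^{O_\varepsilon(\log K)}.\]
\end{theorem}

This is optimal up to the implicit constant. To see this, let $n$ be large and let $B\subseteq\F^n$ be the Hamming ball of radius $\lceil cn\rceil$, where $c<1/8$ is a constant so small that $|B|^2\le p^{n/2}$. Let $A$ be the ball of radius $r\le cn$. We may take $K=(1+p/c)^r$. Modulo any subspace of size at most $|B|^2$, some $n/2$ of the standard basis vectors are independent, so $A$ meets at least $(n/2r)^r$ cosets.

The method also finds subspaces that lie entirely inside a sumset.

\begin{theorem}[Sparse Bogolyubov argument]\label{sparse}
Let $A\subseteq\F^n$ have at least two elements. Then there are a positive integer $k$ and a subspace $V\subseteq kA-kA$ such that
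\[\dim V\ge\Omega\Big(\frac{k\log|A|}{\log^3 2n}\Big).\]
\end{theorem}

Trivially $\dim V\le2k\log|A|$, and the set $\{0,e_1,\dots,e_n\}$ shows that one power of $\log n$ is needed. Consequently, up to logarithms, the only thing that slows the growth of sumsets is having a small image in some quotient. Say that $A\subseteq G$ is \emph{$\alpha$-spread} if it meets at least $|G/V|^\alpha$ cosets of every subspace $V$.

\begin{corollary}\label{growth}
Let $\alpha\in(0,1]$ and $\varepsilon\in(0,1)$, and let $A\subseteq G=\F^n$ be $\alpha$-spread. Then
\begin{itemize}
\item[\textbf{(i)}] $|kA|\ge|G|^{1-\varepsilon}$ for some $k=O_\varepsilon(\alpha^{-1}\log(2/\alpha))$, and
\item[\textbf{(ii)}] $kA-kA=G$ for some $k=O(\alpha^{-1}\log^42n)$.
\end{itemize}
Moreover, every orbit of size $|G|^\alpha$ of an irreducible subgroup of $\operatorname{GL}(G)$ is $\alpha$-spread.
\end{corollary}

The set $\{0,e_1,\dots,e_n\}$ shows that the order of magnitude in \textbf{(i)} cannot be improved. The last assertion applies, for example, to any multiplicative subgroup of $\mathbb{F}_{p^n}$ that is not contained in a proper subfield.

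We now return to multilinear structure. The \emph{analytic rank} of a multilinear form $\gamma$ in at least two variables is $\arank\gamma=-\log\mathbb{E}_x\,e^{2\pi i\gamma(x)/p}$. The usual sufficient condition for $d$ forms to be jointly equidistributed is that every non-trivial combination has analytic rank larger than $d$. We can replace it by a condition in the style of Hall's marriage theorem.

\begin{theorem}\label{hall}
Let $k\ge2$ and $\varepsilon\in(0,1)$, and let $\beta\colon G_1\times\dots\times G_k\to\F^d$ be multilinear. Put $t=C\log^32d+\log\varepsilon^{-1}$, where $C$ is a sufficiently large constant. Suppose that every subspace $W\le\F^d$ contains some $\lambda$ with $\arank(\lambda\cdot\beta)\ge t\dim W$. Then $\beta$ takes each value with probability between $(1-\varepsilon)p^{-d}$ and $(1+\varepsilon)p^{-d}$.
\end{theorem}

Forms in disjoint sets of variables show that $t$ must grow at least like $\log d$. Our second application brings the cost of the regularity lemma in~\cite{Mil} down from $d^2$ to $d^{1+o(1)}$ whenever $\varepsilon\ge d^{-O(1)}$. Write $A_x=\{y\in H\colon(x,y)\in A\}$.

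\begin{theorem}\label{reg}
Let $d$ be a positive integer, let $\varepsilon\in(0,1/2)$, and let $A\subseteq G\times H$ be a transverse set of density at least $p^{-d}$. Then there are subspaces $U\le G$ and $V\le H$ and an integer $r$, with $\codim U$, $\codim V$ and $r$ all $O(d\log^5(2d/\varepsilon))$, such that
\begin{itemize}
\item[\textbf{(i)}] $|A_x\cap V|=p^{-r}|V|$ for all but at most $\varepsilon|U|$ elements $x\in U$, and
\item[\textbf{(ii)}] $|A_x\cap A_{x'}\cap V|=p^{-2r}|V|$ for all but at most $\varepsilon|U|^2$ pairs $(x,x')\in U^2$.
\end{itemize}
\end{theorem}

All of these results come from Proposition~\ref{heart}. It says that, for a suitably subadditive cost on random variables, a lower bound on the cost in terms of entropy only has to be checked near subspaces, at the price of one logarithm. The sums, fibres and `endgame' in its proof are those of~\cite{Marton1,Marton2}, and we use the entropic form of Theorem~\ref{pfr} as a black box. What we add is an extremal problem that forces the endgame even when the doubling is close to the largest possible. We do not resolve the polynomial Bogolyubov conjecture for dense sets. Nor do we obtain a linear bound in the structure theorem of~\cite{Mil}, or its multidimensional version.

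\section{Proof of Theorem~\ref{main}}

\noindent\textbf{Notation.} Random variables take finitely many values. Entropy $\HH$ and mutual information $\II$ have base $p$. For a subspace $V$, we write $\pi_V$ for the quotient map and $\uu_V$ for a uniform element of $V$ that is independent of everything else. We write $Y^N$ for a vector of $N$ independent copies of $Y$. The Ruzsa distance is $\operatorname{d}[X;Y]=\HH(X'-Y')-\frac12\HH(X)-\frac12\HH(Y)$, where $X'$ and $Y'$ are independent copies of $X$ and $Y$.\\

We quote two results on entropy. The first is the entropic form of Theorem~\ref{pfr}. The second is the entropic Balog--Szemer\'edi--Gowers lemma, in which $X$ and $Y$ need not be independent.

\begin{theorem}[\cite{Marton1,Marton2}]\label{entpfr}
There is a constant $C_0=C_0(p)\ge1$ such that, for all random variables $X$ and $Y$ in a finite-dimensional vector space over $\F$, some subspace $V$ satisfies $\operatorname{d}[X;\uu_V]\le C_0\operatorname{d}[X;Y]$.
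\end{theorem}

\begin{lemma}[{\cite[Appendix A]{Marton1}}]\label{bsg}
If $Z=X+Y$, then
\[\sum_z\mathbb{P}(Z=z)\operatorname{d}[(X|Z=z);(Y|Z=z)]\le3\II(X;Y)+2\HH(Z)-\HH(X)-\HH(Y).\]
\end{lemma}

We also use the inequality of Kaimanovich and Vershik~\cite{KV}: for independent $X$, $Y$ and $Z$,
\begin{equation}\label{kv}\HH(X+Y+Z)-\HH(X+Y)\le\HH(X+Z)-\HH(X).\end{equation}
If $\theta=\operatorname{d}[X;\uu_V]$, then $2\theta$ is the sum of the non-negative numbers $\HH(\pi_VX)$ and $\HH(X+\uu_V)-\HH(X)$. Together with~\eqref{kv}, this gives, for any $Y$ independent of $X$,
\begin{equation}\label{near}\HH(\pi_VX)\le2\theta,\qquad|\HH(X)-\dim V|\le2\theta,\qquad\HH(Y+X)\ge\HH(Y+\uu_V)-2\theta.\end{equation}
For $V\le G^N$, let $V_i=\{v_i\colon v\in V,\ v_1=\dots=v_{i-1}=0\}\le G$, so that $\sum_i\dim V_i=\dim V$. Applying the chain rule, and conditioning the $i$th term on the earlier coordinates of both summands, we get
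\begin{equation}\label{tensor}\HH(Y^N+\uu_V)\ge\sum_{i=1}^N\HH(Y+\uu_{V_i}).\end{equation}

A \emph{source} is a pair $(X|Z)$ of random variables in which $X$ takes values in $G^N$ for some $N\ge1$. We usually denote it just by $X$. The argument runs in two dual settings, which we treat together. The dense one is needed only from \S3 on. The \emph{size} of a source is
\[h(X)=\HH(X|Z)\quad\text{(sparse setting)},\qquad h(X)=N\dim G-\HH(X|Z)\quad\text{(dense setting)}.\]

We define three new sources $\sB X$, $\sS X$ and $\sE X$ from independent copies of $(X,Z)$. In each case $\mathbf{Z}$ denotes the tuple of all copies of $Z$ involved. For the first two, take copies indexed by $i\in\F$ and put
\begin{align*}
\sB X&=\Big(\sum_iX_i\,\Big|\,\mathbf{Z}\Big),&\sS X&=\Big((X_i)_i\,\Big|\,\sum_iX_i,\mathbf{Z}\Big)&&\text{(sparse)},\\
\sB X&=\big(X_0\,\big|\,(X_i-X_0)_{i\ne0},\mathbf{Z}\big),&\sS X&=\big((X_i-X_0)_{i\ne0}\,\big|\,\mathbf{Z}\big)&&\text{(dense)}.
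\end{align*}
Write $s(X)=h(\sS X)$. In both settings the chain rule gives
\begin{equation}\label{split}h(\sB X)+s(X)=p\,h(X),\qquad h(\sB X)\ge h(X).\end{equation}
For the third, take copies indexed by $(i,j)\in\F^2$, let $w_0,w_1,w_2$ be further independent uniform elements of $G^N$, and put
\begin{align*}
T_1&=\sum_{i,j}iX_{ij},&T_2&=\sum_{i,j}jX_{ij},&O&=\Big(\sum_{i,j}X_{ij},\mathbf{Z}\Big)&&\text{(sparse)},\\
T_1&=w_1,&T_2&=w_2,&O&=\big((X_{ij}+w_0+iw_1+jw_2)_{i,j},\mathbf{Z}\big)&&\text{(dense)}.
\end{align*}
In both settings, $\sE X=(T_1\,|\,T_1+T_2,O)$. Finally, let
\[\dist(X)=\sum_z\mathbb{P}(Z=z)\min_{V\le G^N}\operatorname{d}[(X|Z=z);\uu_V].\]

The next lemma is a form of the endgame of~\cite{Marton1,Marton2}. It makes no assumption on the doubling of $X$.

\begin{lemma}\label{endgame}
In either setting, let $I(X)=s(\sB X)+s(\sS X)-p\,s(X)$. Then
\[h(\sE X)\ge s(X)/p-I(X)\qquad\text{and}\qquad\dist(\sE X)\le3C_0I(X).\]
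\end{lemma}

\begin{proof}
Let $\mathbf{X}=(X_\omega)_{\omega\in\Omega}$ be a finite family of independent copies. For a subspace $\mathcal{A}\le\F^\Omega$, define
\begin{align*}
F(\mathcal{A})&=\HH\Big(\Big(\sum_\omega a_\omega X_\omega\Big)_{a\in\mathcal{A}}\,\Big|\,\mathbf{Z}\Big)&&\text{(sparse)},\\
F(\mathcal{A})&=\HH(\mathbf{X}+\uu_{\mathcal{A}\otimes G^N}|\mathbf{Z})-\HH(\mathbf{X}|\mathbf{Z})&&\text{(dense)}.
\end{align*}
The increment $F(\mathcal{A}+\mathcal{B})-F(\mathcal{A})$ does not increase when $\mathcal{A}$ is enlarged. In the sparse setting this holds because conditioning reduces entropy, and in the dense setting it is~\eqref{kv}.

Let $\mathcal{K}$ be the space of constant functions on $\Omega$, and let $f(m)$ be the value of $F(\mathcal{K})$ when $|\Omega|=m$. Then $f(0)=0$, $f(1)=h(X)$, $f(p)=h(\sB X)$ and $f(p^2)=h(\sB\sB X)$. The increments $f'(m)=f(m)-f(m-1)$ are non-increasing. In the sparse setting this is~\eqref{kv}. In the dense setting it follows from the formula
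\[f'(m)=\HH(X_m+w\,|\,X_1+w,\dots,X_{m-1}+w,\mathbf{Z})-\HH(X|Z),\]
where $w$ is uniform in $G^N$. Since $s(X)=\sum_{m=1}^p(f'(1)-f'(m))$, we obtain
\begin{equation}\label{concave}2f(p)-f(2p)=\sum_{m=1}^p\big(f'(m)-f'(m+p)\big)\ge f'(1)-f'(p)\ge s(X)/p.\end{equation}

Now take $\Omega=\F^2$ and put
\[J(\mathcal{A},\mathcal{B})=F(\mathcal{A})+F(\mathcal{B})-F(\mathcal{A}+\mathcal{B})-F(\mathcal{K}).\]
This is non-decreasing in each argument. Let $\mathcal{R}$ and $\mathcal{C}$ be the spaces of functions of $i$ alone and of $j$ alone, so that $F(\mathcal{R})=F(\mathcal{C})=pf(p)$. In the sparse setting, $\sS\sS X$ is the array $\mathbf{X}$ conditioned on its row and column sums. In the dense setting, it is the array $(X_{ij}-X_{i0}-X_{0j}+X_{00})_{i,j\ne0}$, which is the image of $\mathbf{X}$ under a surjection with kernel $(\mathcal{R}+\mathcal{C})\otimes G^N$. In both cases $s(\sS X)=p^2f(1)-F(\mathcal{R}+\mathcal{C})$. Therefore
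\[J(\mathcal{R},\mathcal{C})=\big(pf(p)-f(p^2)\big)+s(\sS X)-p\big(pf(1)-f(p)\big)=I(X).\]

Let $\mathcal{R}_1\le\mathcal{R}$ be spanned by the functions $1$ and $i$, and let $\mathcal{C}_1\le\mathcal{C}$ be spanned by $1$ and $j$. We claim that
\begin{equation}\label{mutual}\II(T_1;T_2|O)=J(\mathcal{R}_1,\mathcal{C}_1)\le I(X).\end{equation}
Only the equality needs proof, and in the sparse setting it is immediate. In the dense setting we have $\II(w_1;O|w_2)=F(\mathcal{R}_1)-F(\mathcal{K})$ and $\II(w_1;O)=F(\mathcal{R}_1+\mathcal{C}_1)-F(\mathcal{C}_1)$. As $w_1$ and $w_2$ are independent, the difference of these two quantities is $\II(w_1;w_2|O)$.

Relabelling $\Omega$ by elements of $\operatorname{GL}_2(\F)$ shows that $T_1$, $T_2$ and $T_1+T_2$ have the same entropy given $O$. For each value of $O$, apply Lemma~\ref{bsg} to $T_1$ and $T_2$, and then apply Theorem~\ref{entpfr} to each conditioned pair. Averaging and using~\eqref{mutual} gives $\dist(\sE X)\le3C_0I(X)$.

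The same symmetry gives $\HH(T_1|T_1+T_2,O)=\HH(T_1|T_2,O)$. In the sparse setting, it follows that $h(\sE X)\ge\HH(T_1|O)-I(X)$. With $R_i=\sum_jX_{ij}$, we have
\[\HH(T_1|O)\ge\HH(T_1|R_0+R_1,R_2,\dots,R_{p-1},\mathbf{Z})=\HH(R_1|R_0+R_1,\mathbf{Z})=2f(p)-f(2p).\]
In the dense setting, $h(\sE X)=\II(w_1;O|w_2)$. Discarding all entries of $O$ with $i\notin\{0,1\}$ bounds this from below by $2f(p)-f(2p)$. Since $I(X)\ge0$ by~\eqref{mutual}, inequality~\eqref{concave} finishes the proof in both settings.
\end{proof}

\begin{defin}
A \emph{cost} is a function $\|\cdot\|$ from sources to $[0,\infty)$ such that
\[\|\sB X\|\le p\|X\|,\qquad\|\sS X\|\le p\|X\|,\qquad\|\sE X\|\le p^2\|X\|.\]
\end{defin}

We come to the central step. The point is that $s(X)$ is bounded by a constant multiple of the cost, however small $s(X)$ is compared with $h(X)$.

\begin{proposition}\label{heart}
Let $\varepsilon\in(0,1)$ and $L>0$. In either setting, let $\|\cdot\|$ be a cost such that $h(X)\le L\|X\|$ for every source with $\dist(X)\le\varepsilon h(X)$. Then there is $C=C(p,\varepsilon)$ such that every source satisfies $s(X)\le CL\|X\|$. Consequently, for every positive integer $m$,
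\begin{equation}\label{telescope}h(X)\le CLm\|X\|+p^{-m}h(\sB^mX).\end{equation}
\end{proposition}

\begin{proof}
Put $\delta=\varepsilon/(12C_0p^2)$ and $a=\delta^{-1}(p+\ln(2/\delta))$. Fix $\tau>0$ and write $\|X\|'=\|X\|+\tau h(X)$. By~\eqref{split}, both $\|\sB X\|'$ and $\|\sS X\|'$ are at most $p\|X\|'$. For sources with $s(X)>0$, define
\[\eta(X)=\frac{s(X)}{p\,h(X)}\in\Big(0,1-\frac1p\Big],\qquad R(X)=\frac{s(X)e^{a\eta(X)}}{\|X\|'}.\]
We may assume that such sources exist. The supremum $R^*$ of $R$ is at most $pe^a/\tau$, so we may choose $X$ with $(1+\delta)R(X)>R^*$. Write $s=s(X)$ and $\eta=\eta(X)$.

\begin{claim}
We have $I(X)\le2p\delta s$.
\end{claim}

\begin{proof}
Write $s(\sB X)=psu$ and $s(\sS X)=psv$, so that $I(X)=ps(u+v-1)$. It suffices to show that $v\le\eta+\delta$ and $u\le1-\eta+\delta$.

Suppose that $v>\eta+\delta$. Since $h(\sS X)=s$, we have $\eta(\sS X)=v$. Hence
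\[R(\sS X)/R(X)\ge ve^{a(v-\eta)}\ge\delta e^{a\delta}\ge2,\]
contrary to the choice of $X$.

Suppose that $u>1-\eta+\delta$, so that $u\ge(1+\delta)(1-\eta)$. Since $h(\sB X)=p(1-\eta)h(X)$, we have $\eta(\sB X)=u\eta/(1-\eta)\ge(1+\delta)\eta$. Also $(1-\eta)^{-1}\le1+p\eta\le e^{a\delta\eta}$. Hence
\[R(\sB X)/R(X)\ge(1+\delta)(1-\eta)e^{a\delta\eta}\ge1+\delta,\]
which is again impossible.
\end{proof}

Lemma~\ref{endgame} now gives $h(\sE X)\ge s/(2p)$ and $\dist(\sE X)\le6C_0p\delta s\le\varepsilon h(\sE X)$. So the hypothesis applies to $\sE X$, and $s\le2pL\|\sE X\|\le2p^3L\|X\|$. Thus $R^*\le CL$, where $C=4p^3e^a$. This shows that every source $X$ satisfies $s(X)\le CL(\|X\|+\tau h(X))$. The first assertion follows on letting $\tau\to0$.

By~\eqref{split}, we then have
\[p^{-j}h(\sB^jX)-p^{-j-1}h(\sB^{j+1}X)=p^{-j-1}s(\sB^jX)\le CL\|X\|.\]
Summing over $0\le j<m$ gives~\eqref{telescope}.
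\end{proof}

We deduce an entropic strengthening of Theorem~\ref{main}. Its subspace depends only on $Y$ and $\varepsilon$, so it serves as an approximate stabilizer of $Y$. Hochman's inverse theorem~\cite{Hochman} is a statement of a similar kind for measures on the real line.

\begin{theorem}\label{entropic}
Let $\varepsilon\in(0,1)$ and let $Y$ be a random variable in $G$. There is a subspace $V$ with $\HH(Y+\uu_V)\le\HH(Y)+\varepsilon\dim V$, and hence $\dim V\le\HH(Y)/(1-\varepsilon)$, which has the following property. If $X$ is independent of $Y$, $\Delta>0$, and $\HH(Y+\lambda X)\le\HH(Y)+\Delta$ for all $\lambda\in\F$, then
\[\HH(\pi_VX)\le O_\varepsilon\big(\Delta\log(2+\HH(Y)/\Delta)\big).\]
\end{theorem}

\begin{proof}
Choose $V$ to minimize $\HH(Y+\uu_V)-\varepsilon\dim V$. Comparison with the zero subspace gives the first inequality. Passing to $G/V$ does not increase $\HH(Y)$, and by~\eqref{kv} it preserves the hypothesis on $X$. We may therefore assume that $V=\{0\}$, so that $\HH(Y+\uu_W)\ge\HH(Y)+\varepsilon\dim W$ for all $W\le G$. By~\eqref{tensor}, the same inequality holds for $Y^N$ and all $W\le G^N$.

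Work in the sparse setting. For a source $(X|Z)$ in $G^N$, take $Y^N$ independent of it and put
\[\|X\|=\max_{\lambda\in\F}\HH(Y^N+\lambda X|Z)-\HH(Y^N).\]
This quantity does not increase under further conditioning or under multiplication by scalars. It is subadditive under concatenation of sources and, by~\eqref{kv}, under sums of independent sources. Hence it is a cost.

If $X$ is unconditioned and $\theta=\operatorname{d}[X;\uu_W]$, then~\eqref{near} gives
\[\HH(Y^N+X)-\HH(Y^N)\ge\varepsilon\dim W-2\theta\ge\varepsilon\HH(X)-4\theta.\]
Averaging over the conditioning, every source satisfies $\|X\|\ge\varepsilon h(X)-4\dist(X)$. So Proposition~\ref{heart} applies with $\varepsilon/8$ in place of $\varepsilon$ and with $L=2/\varepsilon$.

For $X$ as in the statement, we have $\|X\|\le\Delta$ and $h(\sB^mX)\le\HH(Y)+\|\sB^mX\|\le\HH(Y)+p^m\Delta$. Inequality~\eqref{telescope} becomes
\[\HH(X)\le O_\varepsilon(m\Delta)+p^{-m}\HH(Y),\]
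and we take $m=\lceil\log(2+\HH(Y)/\Delta)\rceil$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Pl\"unnecke's inequality in the form due to Petridis~\cite{Petridis}, there is a non-empty $B'\subseteq B$ with $|B'+jA|\le K^j|B'|$ for all $j\ge1$. Let $Y$ be uniform on $B'$, and let $V$ be given by Theorem~\ref{entropic} with $\varepsilon/2$ in place of $\varepsilon$. Then $|V|\le|B|^{1+\varepsilon}$.

Choose one point of $A$ from each coset of $V$ that meets $A$, and let $X$ be uniform on these points. For $\lambda\in\{1,\dots,p-1\}$, the variable $Y+\lambda X$ takes values in the sum of $B'$ and $\lambda$ copies of $A$. So we may take $\Delta=p\log K$. Since $\HH(\pi_VX)$ is the logarithm of the number of cosets that meet $A$, the theorem follows.
\end{proof}

\section{Proof of Theorem~\ref{sparse}}

To obtain whole subspaces, we need to know that a well-distributed random variable mixes quickly. This is where the dense setting is used.

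\begin{lemma}\label{mixing}
Let $Q$ be a random variable in $G$ whose distribution is invariant under multiplication by non-zero scalars. Suppose that $\HH(Q)\ge\dim G-D$ and that $\HH(\pi_VQ)\ge\frac12\codim V$ for all $V\le G$. Let $\varepsilon\in(0,1/2)$. If $\ell\ge C\log^2((2+D)/\varepsilon)$, where $C$ is a sufficiently large constant, then the sum of $\ell$ independent copies of $Q$ is within total variation distance $\varepsilon$ of uniform.
\end{lemma}

\begin{proof}
Work in the dense setting. For a source in $G^N$, take $Q^N$ independent of it and put
\[\|X\|=\HH(X+Q^N|Z)-\HH(X|Z)=\II(Q^N;X+Q^N,Z).\]
We check that this is a cost. Observations that are conditionally independent given $Q^N$ carry, in total, at most the sum of their individual amounts of information about $Q^N$. Hence
\[\|\sB X\|=\II\big(Q^N;(X_i+Q^N)_i,\mathbf{Z}\big)\le p\|X\|.\]
Revealing $X_0$ in addition shows that $\|\sS X\|\le(p-1)\|X\|$. For $\sE X$, put $w_1'=w_1+Q^N$ and $w_2'=w_2-Q^N$. The triple $(w_0,w_1',w_2')$ is uniform and independent of $(Q^N,\mathbf{X},\mathbf{Z})$. The variables $T_1+Q^N$, $T_1+T_2$ and $O$ are functions of this triple, of $\mathbf{Z}$, and of the $p^2$ variables $X_{ij}+(j-i)Q^N$. By the invariance under scalars, $\|\sE X\|\le p^2\|X\|$.

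By~\eqref{tensor}, every $V\le G^N$ satisfies $\HH(Q^N+\uu_V)\ge\dim V+\frac12\codim V$. If $X$ is unconditioned and $\theta=\operatorname{d}[X;\uu_V]$, then~\eqref{near} gives
\[\|X\|\ge\tfrac12\codim V-4\theta\ge\tfrac12h(X)-5\theta.\]
After averaging, we see that Proposition~\ref{heart} applies with $1/20$ in place of $\varepsilon$ and with $L=4$.

For a random variable $X$ in $G$, we have $\|X\|=h(X)-h(X+Q)$ and $h(\sB^mX)\le D+\|\sB^mX\|\le D+p^m\|X\|$. Hence
\[h(X)\le O(m)\big(h(X)-h(X+Q)\big)+p^{-m}D.\]
Put $\zeta=\varepsilon^2/\ln p$ and $m=\lceil\log(2+2D/\zeta)\rceil$. As long as $h(X)\ge\zeta$, adding a copy of $Q$ multiplies $h(X)$ by at most $1-\Omega(1/m)$. So the sum of $O(m^2)$ copies of $Q$ has size at most $\zeta$, and Pinsker's inequality completes the proof.
\end{proof}

By a \emph{weight} on $G$ we mean a function $\rho\colon G\to[0,\infty)$ such that $\rho(0)=0$, $\rho(x+y)\le\rho(x)+\rho(y)$, and $\rho(\lambda x)=\rho(x)$ for $\lambda\ne0$. The next proposition says that a weight can have many light vectors only if some subspace is light. For the Hamming weight on a linear code, bounds of this type are due to Karger~\cite{Karger} in the case of graph cuts and to Khanna, Putterman and Sudan~\cite{KPS} in general. The reverse Minkowski theorem~\cite{RS} is an analogue for Euclidean lattices.

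\begin{proposition}\label{weights}
For each $n\ge1$ there is $L_n=O(\log^32n)$, with $L_n\ge1$, such that the following holds. Let $\rho$ be a weight on a space $G$ of dimension at most $n$, and suppose that $\max_{x\in V}\rho(x)\ge\dim V$ for every $V\le G$. Then, for all $t\ge L_n$,
\[\sum_{x\ne0}p^{-t\rho(x)}\le p^{L_n-t}.\]
\end{proposition}

\begin{proof}
Let $\ell=O(\log^22n)$ be given by Lemma~\ref{mixing} with $D=n$ and error $1/4$.

\begin{claim}\label{coset}
If $X$ takes values in a coset of $V\le G$, then $\HH(X)\le\frac12\dim V+16\ell\,\mathbb{E}\rho(X)$.
\end{claim}

\begin{proof}
Choose $V'\le V$ to minimize $\HH(\pi_{V'}X)+\frac12\dim V'$. Comparison with $V$ gives
\[\HH(X)\le\HH(\pi_{V'}X)+\dim V'\le\tfrac12\dim V+\tfrac12\dim V'.\]
Comparison with any $W\le V'$ gives $\HH(\pi_WX|\pi_{V'}X)\ge\frac12\dim(V'/W)$.

Let $X'$ be a conditionally independent copy of $X$ given $\pi_{V'}X$, and let $Q=\lambda(X-X')$, where $\lambda$ is an independent uniform non-zero scalar. Conditioning on $\lambda$ and $X'$ shows that $Q$ satisfies the hypotheses of Lemma~\ref{mixing} in $V'$. Write $r=\mathbb{E}\rho(X)$. The sum of $\ell$ copies of $Q$ has expected weight at most $2\ell r$, so it has weight at most $16\ell r$ with probability at least $7/8$. Therefore at least $5/8$ of the elements of $V'$ have weight at most $16\ell r$. Every element of $V'$ is a difference of two of these, so $\dim V'\le32\ell r$ by hypothesis.
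\end{proof}

Work in the sparse setting. For a source $X=(X^{(1)},\dots,X^{(N)})$, put $\|X\|=\sum_i\mathbb{E}\rho(X^{(i)})$. This is clearly a cost. Let $X$ be unconditioned, let $V\le G^N$, and write $\theta=\operatorname{d}[X;\uu_V]$. Given $\pi_VX$ and the earlier coordinates, $X^{(i)}$ lies in a coset of $V_i$. The chain rule, Claim~\ref{coset} and~\eqref{near} give
\[\HH(X)\le\HH(\pi_VX)+\tfrac12\dim V+16\ell\|X\|\le\tfrac12\HH(X)+3\theta+16\ell\|X\|.\]
After averaging, we see that Proposition~\ref{heart} applies with $\varepsilon=1/12$ and $L=64\ell$.

Take $X$ uniform on $\{\rho\le r\}$, where $r\ge1$, and take $m=\lceil\log2n\rceil$ in~\eqref{telescope}. As $h(\sB^mX)\le n$, we obtain $|\{\rho\le r\}|\le p^{L'r}$ for some $L'=O(\log^32n)$. The hypothesis, applied to lines, shows that $\rho(x)\ge1$ for $x\ne0$. So, with $L_n=2L'+1$,
\[\sum_{x\ne0}p^{-L_n\rho(x)}\le\sum_{j\ge1}p^{L'(j+1)-L_nj}\le1.\]
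The case $t>L_n$ follows by using $\rho(x)\ge1$ once more.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sparse}]
Let $G$ be the span of $A-A$, and let $\rho(x)$ be the least number of scalar multiples of elements of $A-A$ that sum to $x$. Choose a non-zero $V\le G$ to maximize $\sigma=\dim V/k'$, where $k'=\max_V\rho$. Note that $\sigma\ge1$, and that $\sigma\rho$ satisfies the hypothesis of Proposition~\ref{weights}. There are at least $|A|-1$ elements with $\rho=1$, so $|A|-1\le p^{L_n\sigma}$. Hence $\dim V=\sigma k'\ge k'\log|A|/(2L_n)$. Finally, $V\subseteq kA-kA$ for $k=(p-1)k'$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{growth}]
\textbf{Proof of (i).} Suppose that $|kA|\le|G|^{1-\varepsilon}$. There is $0\le j<k$ with $|(j+1)A|\le|G|^{1/k}|jA|$, where $0A=\{0\}$. Theorem~\ref{main}, with $B=jA$ and $K=|G|^{1/k}$, gives a subspace of codimension at least $\varepsilon^2n$ of which $A$ meets at most $(2+k)^{O_\varepsilon(n/k)}$ cosets. Thus $\alpha\le O_\varepsilon(k^{-1}\log(2+k))$, which forces $k=O_\varepsilon(\alpha^{-1}\log(2/\alpha))$.

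\textbf{Proof of (ii).} Start with $W_0=\{0\}$. If $W_i$ has codimension $n_i>0$, then the image of $A$ in $G/W_i$ has at least $p^{\alpha n_i}$ elements. Theorem~\ref{sparse} gives a subspace $W_{i+1}$ with $W_i\subsetneq W_{i+1}\subseteq k_iA-k_iA+W_i$ and
\[k_i=O\Big(\alpha^{-1}\log^3(2n)\,\frac{n_i-n_{i+1}}{n_i}\Big).\]
We stop on reaching $G$. The fractions $(n_i-n_{i+1})/n_i$ add up to at most $1+\ln n$, as required.

For the last assertion, let $X$ be uniform on the orbit and put $g(V)=\HH(X+\uu_V)-(1-\alpha)\dim V$. By~\eqref{kv}, $g(V+W)+g(V\cap W)\le g(V)+g(W)$. So the sum of all minimizers of $g$ is a minimizer. It is invariant under the group, and is therefore $\{0\}$ or $G$. Since $g(\{0\})=g(G)=\alpha n$, we have $g\ge\alpha n$ everywhere. This says that $\HH(\pi_VX)\ge\alpha\codim V$ for all $V$.
\end{proof}

\section{Proofs of Theorems~\ref{hall} and~\ref{reg}}

\begin{proof}[Proof of Theorem~\ref{hall}]
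Analytic rank is subadditive by a theorem of Lovett~\cite{Lovett}. Hence $\rho(\lambda)=t^{-1}\arank(\lambda\cdot\beta)$ is a weight on $\F^d$, and it satisfies the hypothesis of Proposition~\ref{weights}. For $C$ large enough, we get
\[\sum_{\lambda\ne0}p^{-\arank(\lambda\cdot\beta)}\le p^{L_d-t}\le\varepsilon.\]
The summands are the non-trivial Fourier coefficients of the distribution of $\beta$, so the theorem follows by Fourier inversion.
\end{proof}

A transverse set does not come with a space of forms. We work instead with the annihilators of its columns, as in~\cite{Mil}, and use the following result of Green and Peluse.

\begin{lemma}[{\cite[Proposition 3.2]{GP}}]\label{cover}
Let $\Sigma$ be a non-empty subset of a finite-dimensional vector space over $\F$. There are at most $|\Sigma|^{O(1)}$ subspaces, each of dimension $O(\log|\Sigma|)$, such that every subspace contained in $\Sigma$ lies in one of them.
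\end{lemma}

The next lemma holds for an arbitrary family of subspaces. It turns any failure of independence into a gain of $s$ dimensions at a cost proportional to $s$. Subspaces are called \emph{independent} if their sum is direct.

\begin{lemma}\label{increment}
Let $d\ge1$, $m\ge2$ and $\varepsilon\in(0,1/2)$. There is $\Lambda=O(m(m+\log^32d+\log\varepsilon^{-1}))$, with $\Lambda\ge1$, such that the following holds. Let $(V_x)_{x\in S}$ be a finite family of subspaces of dimension at most $d$ in a finite-dimensional space $E$. Suppose that $V_{x_1},\dots,V_{x_m}$ fail to be independent for more than $\varepsilon|S|^m$ tuples in $S^m$. Then there are an integer $s\ge1$, a subspace $W\le E$ and a set $S'\subseteq S$ such that
\[\dim W\le\Lambda s,\qquad|S'|\ge p^{-\Lambda s}|S|,\qquad\dim(V_x\cap W)\ge s\ \text{ for all }x\in S'.\]
\end{lemma}

\begin{proof}
Let $\mathbf{x}=(x_1,\dots,x_m)$ be uniform on the tuples in question. As a function of $\mathbf{x}$, choose $\mathbf{v}=(v_1,\dots,v_m)\ne0$ with $v_i\in V_{x_i}$ and $\sum_iv_i=0$. Put $\kappa=\log\varepsilon^{-1}$. Since $\sum_i\HH(x_i|v_i)\ge\HH(\mathbf{x})-\HH(\mathbf{v})$ and $\sum_i\HH(x_i)\le\HH(\mathbf{x})+\kappa$, we have $\sum_i\II(x_i;v_i)\le\kappa+\HH(\mathbf{v})$. Any $m-1$ of the $v_i$ determine the remaining one, so $\HH(\mathbf{v})\le(1-1/m)\sum_i\HH(v_i)$. Therefore
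\begin{equation}\label{relation}\sum_i\HH(v_i)\le m\Big(\kappa+\sum_i\HH(v_i|x_i)\Big).\end{equation}

Let $q$ be the average of the $m$ distributions of the $v_i$ and the uniform distribution on $E$. For $u\in E$, let $\rho(u)$ be the minimum of $\sum_j(2-\log q(u_j))$ over all ways of writing $u=\sum_j\lambda_ju_j$ with $\lambda_j\in\F$. This is a weight. Summing over all such expressions gives $\sum_up^{-\rho(u)}\le\sum_{j\ge0}p^{-j}\le2$, so
\begin{equation}\label{ball}|\{\rho\le r\}|\le2p^r\qquad\text{for all }r\ge0.\end{equation}
Also, $\mathbb{E}\rho(v_i)\le\HH(v_i)+2+\log(m+1)\le\HH(v_i)+m+2$.

Put $t=4m(L_d+\kappa+2m+3)$. Let $S_1$ be the set of $x\in S$ for which $V_x$ has a non-zero subspace $T_x$ with $\max_{T_x}\rho\le t\dim T_x$. We claim that $|S_1|>\varepsilon|S|/(2md)$.

Suppose not. Then $\mathbb{P}(x_i\in S_1)\le1/(2md)$ for each $i$. If $x\notin S_1$, then Proposition~\ref{weights} applies to $\rho/t$ on $V_x$ and gives $\sum_{v\in V_x}p^{-L_d\rho(v)/t}\le2$. By Gibbs' inequality, every random variable $v$ in such a $V_x$ has $\HH(v)\le(L_d/t)\mathbb{E}\rho(v)+1$. For $x\in S_1$ we use the trivial bound $\HH(v)\le d$. Writing $R=\sum_i\mathbb{E}\rho(v_i)$, we obtain
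\[\sum_i\HH(v_i|x_i)\le L_dR/t+m+1.\]
By~\eqref{relation},
\[R\le m(\kappa+L_dR/t+m+1)+m(m+2).\]
Since $mL_d/t\le1/2$, it follows that $R\le2m(\kappa+2m+3)<t/2$. On the other hand, with probability at least $1/2$ no $x_i$ lies in $S_1$. In that case each non-zero $v_i$ has weight greater than $t$. So $R\ge t/2$, which is a contradiction.

By the pigeonhole principle, there is $s\in\{1,\dots,d\}$ with $\dim T_x=s$ for at least $\varepsilon|S|/(2md^2)$ elements $x\in S_1$. All these $T_x$ lie in $\{\rho\le ts\}$. By~\eqref{ball} and Lemma~\ref{cover}, a proportion at least $p^{-O(ts)}$ of them lie in a single subspace $W$ of dimension $O(ts)$. This proves the lemma with $\Lambda=O(m(m+\log^32d+\kappa))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{reg}]
Let $V_x\le H^*$ be the annihilator of $A_x$. As observed in~\cite{Mil}, we have $V_{x+x'}\subseteq V_x+V_{x'}$ and $V_{\lambda x}=V_x$ for $\lambda\ne0$, because the rows of $A$ are subspaces. Put
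\[\varepsilon'=\varepsilon/20,\qquad\ell=\lceil C_1\log^2(2d/\varepsilon)\rceil,\qquad m=4\ell,\]
where $C_1$ is a large constant. Let $\Lambda=O(C_1^2\log^5(2d/\varepsilon))$ be given by Lemma~\ref{increment} for $d$, $m$ and $\varepsilon'$.

Consider all quadruples $(U,S,W,e)$ in which $U\le G$, $W\le H^*$, $S$ is a non-empty subset of a coset of $U$, and $e\in\{0,\dots,d\}$ satisfies $\dim\pi_WV_x\le e$ for every $x\in S$. Choose one that minimizes
\[\Phi=\log\frac{|G|}{|S|}-\frac12\codim U+\dim W+3\Lambda e.\]
By averaging, $\dim V_x\le d$ for at least $\frac12p^{-d}|G|$ elements $x$, so $\Phi\le d+1+3\Lambda d\le5\Lambda d$. Since $\codim U\le\log(|G|/|S|)$, each of $\codim U$, $\log(|G|/|S|)$ and $\dim W$ is at most $10\Lambda d$. Write $\overline V_x=\pi_WV_x$. Minimality has two consequences.
\begin{itemize}
\item For at least $(1-\varepsilon')|S|^m$ tuples in $S^m$, the spaces $\overline V_{x_1},\dots,\overline V_{x_m}$ are independent. Otherwise Lemma~\ref{increment}, applied in $H^*/W$, would let us lower $\Phi$ by at least $\Lambda s$.
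\item If $U'$ has codimension $j$ in $U$, then no coset of $U'$ contains more than $p^{-j/2}|S|$ points of $S$. Otherwise passing to that coset would lower $\Phi$.
\end{itemize}

Let $Q=\lambda(x-x')$, where $x,x'\in S$ and $\lambda\in\F\setminus\{0\}$ are uniform and independent. By the second property, $Q$ satisfies the hypotheses of Lemma~\ref{mixing} in $U$, with $D=10\Lambda d$. The number of copies required for error $\varepsilon'$ is $O(\log^2(2d/\varepsilon)+\log^2C_1)$, which is at most $\ell$ if $C_1$ is large enough. So
\[u=\sum_{j=1}^\ell\lambda_j(x_j-x_j')\]
is within $\varepsilon'$ of uniform on $U$, and $\overline V_u\subseteq\sum_j(\overline V_{x_j}+\overline V_{x_j'})$. Taking two independent such sums and using the first property, we find that for uniform independent $u,u'\in U$,
\begin{equation}\label{disjoint}\mathbb{P}\big(\overline V_u\cap\overline V_{u'}=\{0\}\big)\ge1-3\varepsilon'.\end{equation}

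We always have $\overline V_u+\overline V_{u+u'}=\overline V_{u'}+\overline V_{u+u'}$. By~\eqref{disjoint}, both sums are direct with probability at least $1-6\varepsilon'$, and then $\dim\overline V_u=\dim\overline V_{u'}$. Hence there is an integer $r$ such that $\dim\overline V_u=r$ with probability at least $1-6\varepsilon'$. As $\dim\overline V_u\le2\ell d$ with probability at least $1-\varepsilon'$, we have $r\le2\ell d$.

Finally, let $V\le H$ be the annihilator of $W$. The codimensions of $A_u\cap V$ and $A_u\cap A_{u'}\cap V$ in $V$ are $\dim\overline V_u$ and $\dim(\overline V_u+\overline V_{u'})$. So \textbf{(i)} fails with probability at most $6\varepsilon'$ and \textbf{(ii)} fails with probability at most $15\varepsilon'$, which completes the proof.
\end{proof}

\end{document}
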